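\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bt}{\bar\tau}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\tfrac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}
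\title[Optimal Semi-explicit Discretization]{Optimal Semi-explicit Discretization of Nonlinear Elliptic-Parabolic Problems with Arbitrary Coupling Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a nonlinear elliptic-parabolic system can be integrated in time if its two equations are solved separately. The elliptic equation is governed by an arbitrary strongly convex energy. This covers poroelasticity with contact and incompressible fluids as well as Richards-type equations. We introduce a semi-explicit Euler scheme with a distributed delay, which takes one elliptic solve and one linear flow solve per step. For coupling strength $\omega\in[0,\infty]$ and consolidation time $\varrho$, its error is at most an absolute constant times $\tau+\min\{\sqrt\omega\,\tau,(\varrho\tau^2)^{1/3}\}$ times a norm of the data. No weak coupling condition, inf-sup condition, or smoothness of the solution is assumed. We prove a matching lower bound for all deterministic decoupled methods, iterative or not, which holds even for loads that are linear in time. Hence, decoupling preserves first order at the price of a factor $\sqrt\omega$, and the best order attainable uniformly in the coupling is exactly $2/3$.
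\end{abstract}

\maketitle

\section{Introduction}

We consider the time integration of an elliptic equation coupled to a parabolic one. The main example is the quasi-static deformation of a porous solid filled with a fluid. In practice, mechanics and flow are often handled by separate solvers, and one would like to call each of them only once per time step. Altmann, Maier, and Unger \cite{AMU21} proved that this is possible without loss of order for linear problems with smooth solutions and coupling strength $\omega\le1$. They also showed that their semi-explicit Euler scheme may fail for larger $\omega$. Applications often violate all three hypotheses. Nearly incompressible constituents make $\omega$ large or infinite, and contact or nonlinear material laws destroy linearity and smoothness.

Under weak coupling conditions, the semi-explicit approach has been extended to higher order \cite{AMU24,AMjU24,ACY26,AMjU26} and to nonlinear permeabilities \cite{AM21}. Stronger coupling can be treated by inner iterations, such as the fixed-stress split \cite{KTJ11,MW13} or the relaxed iteration of \cite{AD23}, whose length grows with $\omega$. Stabilized non-iterative schemes are analyzed in \cite{CR18,HGR25,ZZCS26}. These error estimates concern linear elasticity and regular solutions, and the last two use inf-sup conditions or pressure stabilization. For convex nonlinear energies, \cite{BKNR19} proves convergence of splitting iterations within a time step. For contact problems, \cite{NKB26} gives error estimates for the fully implicit scheme. A closely related question is whether degenerate parabolic equations can be integrated with one linear solve per step. For the relaxation schemes designed for this purpose \cite{BBR79,MNV87}, the energy error estimates known to us have order at most $1/2$, while the implicit Euler scheme has order one \cite{Rul96,NSV00}.

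This paper determines the price of decoupling for all strongly convex energies and all coupling strengths. We add two relaxation steps with a parameter $\theta$ to the scheme of \cite{AMU21}. This turns the weak coupling condition into $\theta^2\omega<1$, which can always be met if $\omega$ is finite. A second sufficient condition involves only the consolidation time $\varrho$ and also applies if $\omega=\infty$. The resulting error is of order
\[
 \tau+\min\big\{\sqrt{\omega}\,\tau,\ (\varrho\,\tau^2)^{1/3}\big\},
\]
with a constant that depends neither on the energy nor on the final time (Theorem~\ref{thm:conv} and Corollary~\ref{cor:rate}). Conversely, we show that no deterministic decoupled method with the same number of elliptic solves has a better worst-case error (Theorem~\ref{thm:lower}). This includes fixed-stress and undrained iterations with any acceleration, adaptive step sizes, and schemes of higher order. To the best of our knowledge, both bounds are new.

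The relaxation is modeled on accelerated optimization \cite{Nes83} in its primal-dual form \cite{CP11,LZ18}. Square-root bounds are also known for tracking the minimizers of time-varying functions \cite{MBD20}. There the target is prescribed, whereas here each error feeds back into the evolution. The key step of our proof is to compare the scheme, which averages over the past, with an average of the exact solution over the future. The Bregman distances between the two then telescope, and no derivative of the nonlinearity is needed. The remainders are controlled by convexity, in the spirit of \cite{Rul96,NSV00}. The lower bound combines a resisting oracle \cite{NY83} with a determinant estimate and with an energy that turns a linear load into a train of short pulses.

\subsection*{Notation}
We write $x\lesssim y$ if $x\le Cy$ with an absolute constant $C$. In Section~\ref{sec:scheme}, $C$ may also depend on the number $\chi<1$ from Assumption~\ref{ass:theta}. We abbreviate $L^p(\mathcal X)=L^p(0,T;\mathcal X)$ and write $\delta_hx=x(\cdot+h)-x$ for functions and $\Delta x^n=x^n-x^{n-1}$ for sequences.

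\section{Elliptic-parabolic Problems}\label{sec:model}

\subsection{Two-field formulation}
Let $\V$ and $\Q$ be real Hilbert spaces with inner products $a$ and $b$ and norms $\|\cdot\|_a$ and $\|\cdot\|_b$. Let $c$ be a bounded, symmetric, positive semi-definite bilinear form on $\Q$ with seminorm $\|\cdot\|_c$, and let $d$ be a bounded bilinear form on $\V\times\Q$. The associated operators are $\B,\C\colon\Q\to\Q^*$ and $\D\colon\V\to\Q^*$. Note that $c=0$ is allowed.

\begin{assumption}[Convex energy]\label{ass:W}
The functional $W\colon\V\to(-\infty,\infty]$ is proper and lower semicontinuous, and $W-\frac12\|\cdot\|_a^2$ is convex.
\end{assumption}

The elliptic solution operator $S=(\partial W)^{-1}\colon\V^*\to\V$ is then well defined. The Bregman distance satisfies
\begin{equation}\label{eq:breg}
 \beta_\ell(z):=W(z)-W(S\ell)-\langle\ell,z-S\ell\rangle\ \ge\ \tfrac12\|z-S\ell\|_a^2 .
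\end{equation}
For $W(z)<\infty$, the definition gives the three-point identity
\begin{equation}\label{eq:three}
 \langle\ell-\ell',S\ell-z\rangle=\beta_\ell(z)-\beta_{\ell'}(z)+\beta_{\ell'}(S\ell).
\end{equation}
In particular, $\langle\ell-\ell',S\ell-S\ell'\rangle=\beta_\ell(S\ell')+\beta_{\ell'}(S\ell)\ge\|S\ell-S\ell'\|_a^2$.

We seek $u\in L^2(\V)$ and $p\in L^2(\Q)$ such that the fluid content $m:=\D u+\C p$ belongs to $H^1(\Q^*)$ and, almost everywhere in $(0,T)$,
\begin{subequations}\label{eq:sys}
\begin{align}
 \partial W(u)-\D^*p&\ni f,\\
 \ddt(\D u+\C p)+\B p&=g .
\end{align}
\end{subequations}
With $\sigma:=f+\D^*p$, the first equation reads $u=S\sigma$. The initial condition is $m(0)=\D u^0+\C p^0$, where $p^0\in\Q$ and $u^0=S(f(0)+\D^*p^0)$. We assume $f\in H^1(\V^*)$ and $g\in W^{1,1}(\Q^*)$ and measure the data by
\[
 R:=\|\dot f\|_{L^2(\V^*)}+\|g(0)-\B p^0\|_{\Q^*}+\|\dot g\|_{L^1(\Q^*)} .
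\]

\begin{example}[Linear poroelasticity]
The choice $W=\frac12\|\cdot\|_a^2$ gives the two-field model of \cite{AMU21}. Multiple networks are covered by taking a product space for $\Q$. Symmetric nonnegative exchange rates of any size can be included in $b$.
\end{example}

\begin{example}[Contact and nonlinear materials]
Let $\V$ consist of $H^1$-displacements that vanish on a part of the boundary, and let $a(u,v)=2\mu\int\eps(u):\eps(v)$. Take $W(u)=\int\Psi(x,\eps(u))\dd x$ on a closed convex set, given for instance by a Signorini condition, and $W=\infty$ elsewhere. The density $\Psi$ may be nonsmooth as long as $\Psi(x,\cdot)-\mu|\cdot|^2$ is convex and nonnegative. For a crack $\Gamma$ of fixed conductivity that is filled with an incompressible fluid and may close, one has $d(v,q)=\int_\Gamma[v\cdot n]\,q$ and $c=0$.
\end{example}

\begin{example}[Richards-type equations]\label{ex:richards}
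Consider $\partial_ts(p)-\nabla\cdot(K\nabla p)=g$ on a bounded domain, with $s$ nondecreasing and $L$-Lipschitz, cf.~\cite{AL83}. This is \eqref{eq:sys} with $\Q=H^1_0$, $\V=L^2$, $a=L^{-1}(\cdot,\cdot)_{L^2}$, $d=(\cdot,\cdot)_{L^2}$, $c=0$, and $f=0$. The energy is the integral of the convex conjugate of a primitive of $s$, and $S$ is the pointwise evaluation of $s$.
\end{example}

The \emph{coupling strength} $\omega\in[0,\infty]$ and the \emph{consolidation time} $\varrho\in[0,\infty)$ are the smallest constants such that
\[
 \|\D^*q\|_{\V^*}^2\le\omega\,\|q\|_c^2,\qquad \|\D^*q\|_{\V^*}^2\le\varrho\,\|q\|_b^2\qquad\text{for all }q\in\Q,
\]
with $\omega=\infty$ if there is no such constant. The weak coupling condition of \cite{AMU21} implies $\omega\le1$.

\subsection{Regularity in time}\label{sec:reg}
In the proofs we use the following normalization. Replace $u,p,f,g$ by $u-u^0$, $p-p^0$, $f-f(0)$, $g-\B p^0$, and replace $W$ by $W(u^0+\cdot)-W(u^0)-\langle f(0)+\D^*p^0,\cdot\rangle$. Then $u^0$, $p^0$, and $f(0)$ vanish, and $W\ge W(0)=0$. Extend $f$ and $g$ by zero for $t<0$ and by their final values for $t>T$. This gives
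\begin{equation}\label{eq:data}
 \|\delta_hf\|_{L^2(\R;\V^*)}+\|\delta_hg\|_{L^1(\R;\Q^*)}\le|h|R,\qquad\|g\|_{L^\infty(\R;\Q^*)}\le R .
\end{equation}

\begin{proposition}\label{prop:reg}
{\rm(i)} The difference of two solutions of \eqref{eq:sys} with the same $W$ and $m(0)$, but possibly different right-hand sides, satisfies
\[
 \sup_t\|\delta m\|_{\Q^*}^2+\int\big(\langle\delta\sigma,\delta u\rangle+\|\delta p\|_c^2\big)\dd t\lesssim\|\delta f\|_{L^2(\V^*)}^2+\|\delta g\|_{L^1(\Q^*)}^2 .
\]
{\rm(ii)} The normalized problem has a unique solution on $\R$ that vanishes for $t<0$. It satisfies $\|p\|_{L^\infty(\R;\Q)}\lesssim R$ and, for all $h\in\R$,
\begin{equation}\label{eq:reg}
 \int_\R\big(\langle\delta_h\sigma,\delta_hu\rangle+\|\delta_hp\|_c^2\big)\dd t\lesssim h^2R^2,\qquad
 \int_\R\|\delta_hp\|_b^2\dd t\lesssim|h|R^2 .
\end{equation}
In particular, $\|\dot u\|_{L^2(\R;\V)}\lesssim R$.
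\end{proposition}

The proof is given in Appendix~\ref{app}. No further regularity is used below.

\section{Semi-Explicit Discretization with Distributed Delay}\label{sec:scheme}

Let $\tau=T/N$, $t_n=n\tau$, $f^n=f(t_n)$, and $g^n=g(t_n)$. For a parameter $\theta\in(0,1]$ we set
\[
 \gamma:=1-\theta,\qquad\kappa:=\gamma/\theta,\qquad\bt:=\tau/\theta=(1+\kappa)\tau .
\]
Starting from $q^0=p^{-1}=p^0$ and $v^0=u^0$, we compute for $n=1,\dots,N$
\begin{subequations}\label{eq:scheme}
\begin{align}
 q^n&=\gamma q^{n-1}+\theta\,(p^{n-1}+\gamma\Delta p^{n-1}),\label{eq:scheme:a}\\
 u^n&=S(f^n+\D^*q^n),\\
 v^n&=\gamma v^{n-1}+\theta u^n,\\
 \tfrac1\tau\Delta(\D v^n+\C p^n)+\B(p^n+\kappa\Delta p^n)&=g^n .\label{eq:scheme:d}
\end{align}
\end{subequations}
One step consists of a call of the unmodified elliptic solver and a linear solve with the fixed operator $\C+\bt\B$. By \eqref{eq:scheme:d}, the discrete fluid content $m^n:=\D v^n+\C p^n$ obeys an exact balance law.

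For $\theta=1$, this is the semi-explicit Euler scheme of \cite{AMU21}, where it is interpreted through a delay of length $\tau$. For $\theta<1$, each equation sees an exponentially weighted history of the other one. The delay is thus distributed over a time of order $\bt$.

\begin{assumption}[Relaxation parameter]\label{ass:theta}
There is a number $\chi<1$ such that
\[
 \theta^2\|\D^*q\|_{\V^*}^2\le\chi\,\big(\|q\|_c^2+\tfrac{\bt}2\|q\|_b^2\big)\qquad\text{for all }q\in\Q .
\]
\end{assumption}

This holds if $\theta^2\omega\le\chi$ or if $2\theta^3\varrho\le\chi\tau$. It restricts the choice of $\theta$, but not the problem.

\subsection{Averages of the exact solution}
The scheme is invariant under the normalization of Section~\ref{sec:reg}, which we adopt from now on. We set all discrete quantities, including $g^n$, to zero for $n\le0$. Then \eqref{eq:scheme} holds for all integers $n\le N$. For sequences indexed by $\Z$, define
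\[
 \Lambda:=I+\kappa\Delta,\qquad Fx^n:=\theta\sum_{j\ge0}\gamma^jx^{n-j},\qquad F^*x^n:=\theta\sum_{j\ge0}\gamma^jx^{n+j}.
\]
These operators commute, and $\Lambda F=I$.

Let $\lambda_n$ be the uniform probability measure on $(t_{n-1},t_n)$. We write $\lambda_n(x)=\int x\dd\lambda_n$, and similarly for other measures. Define the probability measure $\hat\lambda_n$ by $\hat\lambda_n(x)=\frac1\tau\int_0^\tau\lambda_n(x(\cdot-s))\dd s$. Then $\hat\lambda_n\le\lambda_{n-1}+\lambda_n$ and $\Delta\lambda_n(x)=\tau\hat\lambda_n(\dot x)$.

We call a sequence of probability measures \emph{local} if it arises from $\lambda$ or $\hat\lambda$ by at most three applications of $F$, $F^*$, or a shift of the index by one. Since $\theta^3\sum_j\gamma^jj^2\le2$, a local sequence $\pi$ satisfies
\begin{equation}\label{eq:local}
 \pi_n\le\sum_{j\in\Z}k_j\lambda_{n+j}\qquad\text{with}\qquad k_j\ge0,\quad\sum_{j\in\Z}k_j(1+\theta^2j^2)\lesssim1 .
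\end{equation}
In particular, $\int|t-t_n|\dd\pi_n\lesssim\bt$.

\begin{lemma}\label{lem:avg}
Let $\Psi\ge0$ satisfy $\int_\R\Psi(t+h,t)\dd t\le M|h|^\alpha$ for all $h\in\R$, where $\alpha\in\{1,2\}$. For local sequences $\pi$ and $\pi'$ we have
\[
 \tau\sum_{n\in\Z}\iint\Psi(t,s)\dd\pi_n(t)\dd\pi'_n(s)\lesssim M\bt^\alpha .
\]
\end{lemma}

\begin{proof}
With $\lambda_{n+i}$ and $\lambda_{n+j}$ in place of $\pi_n$ and $\pi_n'$, the left-hand side is at most
\[
 \frac1\tau\int_{|h-(i-j)\tau|<\tau}\int_\R\Psi(s+h,s)\dd s\dd h\le2M\bt^\alpha(1+\theta|i|+\theta|j|)^\alpha .
\]
Summation with the weights from \eqref{eq:local} gives the claim.
\end{proof}

Lemma~\ref{lem:avg}, Jensen's inequality, \eqref{eq:data}, and \eqref{eq:reg} show that the difference $\varpi_n=\pi_n-\pi_n'$ of two local sequences satisfies
\begin{equation}\label{eq:avg}
\begin{gathered}
 \tau\sum_{n\in\Z}\Big(\|\varpi_n(u)\|_a^2+\|\varpi_n(f)\|_{\V^*}^2+\|\varpi_n(p)\|_c^2+\bt\|\varpi_n(p)\|_b^2\Big)\lesssim\bt^2R^2,\\
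 \tau\sum_{n\in\Z}\|\varpi_n(g)\|_{\Q^*}\lesssim\bt R .
\end{gathered}
\end{equation}
We compare the scheme with the averages
\[
 \bar u^n:=\mu_n(u),\quad\bar p^n:=\nu_n(p),\qquad\text{where}\quad\mu:=F^*\lambda,\quad\hat\mu:=F^*\hat\lambda,\quad\nu:=F^2\hat\mu .
\]
The sequence $\nu$ is adapted to the flow equation. The sequence $\mu$ is adapted to the elliptic equation through the identity
\begin{equation}\label{eq:mu}
 (1+\kappa)\mu_n=\lambda_n+\kappa\mu_{n+1}.
\end{equation}
The functions $\sigma$, $u$, $p$, and $W(u)\le\langle\sigma,u\rangle$ are bounded and vanish for $t<0$. Hence, their averages exist and decay geometrically as $n\to-\infty$. This justifies all infinite sums below.

\subsection{Comparison of the scheme with the averages}
We introduce the errors
\[
 \eps^n:=u^n-\bar u^n,\qquad e^n:=p^n-\bar p^n,\qquad E^n:=\tau\sum_{j\le n}e^j
\]
and, for $K\le N$, the energies
\begin{align*}
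 \E_u&:=\sum_{n\le K}\Big(\|\eps^n\|_a^2+\tfrac\kappa2\|\Delta\eps^n\|_a^2\Big)+\tfrac\kappa2\|\eps^K\|_a^2,\\
 \E_p&:=\sum_{n\le K}\Big(\|e^n\|_c^2+\tfrac\kappa2\|\Delta e^n\|_c^2+\tau(\tfrac12+2\kappa)\|e^n\|_b^2+\tfrac{\tau\kappa^2}2\|\Delta e^n\|_b^2\Big).
\end{align*}

\begin{proposition}\label{prop:disc}
Under Assumptions~\ref{ass:W} and~\ref{ass:theta}, we have for all $K\le N$
\[
 \tau(\E_u+\E_p)+\|E^K\|_b^2+\|\kappa\tau e^K\|_b^2\lesssim\bt^2R^2 .
\]
\end{proposition}

The proof rests on two lemmas. The first one handles the nonlinearity. We write $\sigma^n:=f^n+\D^*q^n$, so that $u^n=S\sigma^n$.

\begin{lemma}\label{lem:nonlin}
There is an absolute constant $C$ such that, for all $\eta\in(0,1)$,
\[
 \tau\sum_{n\le K}\langle\Lambda\sigma^n-\nu_n(\sigma),\eps^n\rangle\ge(1-\eta)\,\tau\E_u-C\eta^{-1}\bt^2R^2 .
\]
\end{lemma}

\begin{proof}
Abbreviate $\beta^n=\beta_{\sigma^n}$ and $\beta_s=\beta_{\sigma(s)}$. We split $\Lambda\sigma^n-\sigma(s)=(\sigma^n-\sigma(s))+\kappa(\sigma^n-\sigma^{n-1})$ and apply \eqref{eq:three} to both parts. This gives
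\begin{multline*}
 \langle\Lambda\sigma^n-\sigma(s),u^n-u(t)\rangle=(1+\kappa)\beta^n(u(t))-\kappa\beta^{n-1}(u(t))\\
 +\kappa\beta^{n-1}(u^n)+\beta_s(u^n)-\beta_s(u(t)).
\end{multline*}
Integrate with respect to $\mu_n$ in $t$ and $\nu_n$ in $s$. With $\Phi^n:=\kappa\int\beta^n(u(t))\dd\mu_{n+1}$, identity \eqref{eq:mu} yields
\begin{multline*}
 \langle\Lambda\sigma^n-\nu_n(\sigma),\eps^n\rangle=\Phi^n-\Phi^{n-1}+\int\beta^n(u(t))\dd\lambda_n+\int\beta_s(u^n)\dd\nu_n\\
 +\kappa\beta^{n-1}(u^n)-\iint\beta_s(u(t))\dd\mu_n(t)\dd\nu_n(s).
\end{multline*}
We sum over $n\le K$ and note that $\Phi^n\to0$ as $n\to-\infty$. Since $0\le\beta_s(u(t))\le\langle\sigma(t)-\sigma(s),u(t)-u(s)\rangle$, Lemma~\ref{lem:avg} and \eqref{eq:reg} bound the sum of the double integrals by $C\bt^2R^2/\tau$. By \eqref{eq:breg} and Jensen's inequality, the remaining terms add up to at least
\[
 \tfrac\kappa2\|u^K-\bar u^{K+1}\|_a^2+\tfrac12\sum_{n\le K}\Big(\|u^n-\lambda_n(u)\|_a^2+\|u^n-\nu_n(u)\|_a^2+\kappa\|\Delta u^n\|_a^2\Big).
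\]
Insert $u^n=\eps^n+\bar u^n$ and use $\|x+y\|^2\ge(1-\eta)\|x\|^2-\eta^{-1}\|y\|^2$. The terms in $\eps^n$ give $(1-\eta)\E_u$. The perturbations are $(\mu_n-\lambda_n)(u)$, $(\mu_n-\nu_n)(u)$, and
\[
 \sqrt\kappa\,\Delta\bar u^{n+1}=\sqrt\kappa\,\theta\,(\mu_{n+1}-\lambda_n)(u).
\]
As $\kappa\theta^2\le1$, all of them are covered by \eqref{eq:avg}.
\end{proof}

The second lemma controls the explicit treatment of the coupling.

\begin{lemma}\label{lem:cross}
It holds that $\theta\,\big|\sum_{n\le K}d(\eps^n,\Lambda\Delta e^n)\big|\le\sqrt\chi\,(\E_u+\E_p)$.
\end{lemma}

\begin{proof}
Let $\hat\eps^n=\eps^n$ for $n\le K$ and $\hat\eps^n=0$ otherwise. Set $X=\sum_{n\in\Z}\|\hat\eps^n\|_a^2$ and $Y=\sum_{n\in\Z}\|\Delta\hat\eps^n\|_a^2$. Then $\E_u=X+\frac\kappa2Y$ and $Y\le4X$. Summation by parts turns the sum in the statement into $\sum_{n\le K}d(z^n,\Delta e^n)$ with $z^n=(1+\kappa)\hat\eps^n-\kappa\hat\eps^{n+1}$, and
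\[
 \sum_{n\le K}\|z^n\|_a^2=X+\kappa(1+\kappa)Y\le(1+2\kappa)\,\E_u .
\]
Next, $\sum_{n\le K}\|\Delta e^n\|^2\le4\sum_{n\le K}\|e^n\|^2$ holds for both $\|\cdot\|_b$ and $\|\cdot\|_c$. Together with $\tau(1+2\kappa)\ge\bt$ and Assumption~\ref{ass:theta}, this implies
\[
 \E_p\ge\frac{1+2\kappa}4\sum_{n\le K}\Big(\|\Delta e^n\|_c^2+\tfrac{\tau(1+2\kappa)}2\|\Delta e^n\|_b^2\Big)\ge\frac{1+2\kappa}{4\chi}\,\theta^2\sum_{n\le K}\|\D^*\Delta e^n\|_{\V^*}^2 .
\]
The Cauchy--Schwarz inequality gives the bound $2(\chi\E_u\E_p)^{1/2}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disc}]
We first derive the error equations. Apply $\Lambda$ to \eqref{eq:scheme:d} and use $\Lambda v^n=u^n$. Further, average the exact flow equation with respect to $\hat\mu_n$ and use $\hat\mu=\Lambda^2\nu$. This gives
\begin{align*}
 \Delta(\D u^n+\C\Lambda p^n)+\tau\B\Lambda^2p^n&=\tau\Lambda g^n,\\
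 \Delta(\D\bar u^n+\C\mu_n(p))+\tau\B\Lambda^2\bar p^n&=\tau\hat\mu_n(g).
\end{align*}
Subtracting and summing, we obtain
\begin{equation}\label{eq:err1}
 \D\eps^n+\C\Lambda e^n+\B\Lambda^2E^n=\C r_c^n+r_g^n
\end{equation}
with $r_c^n:=(\mu-F\hat\mu)_n(p)$ and $r_g^n:=\tau\sum_{j\le n}(\Lambda g^j-\hat\mu_j(g))$. Equation \eqref{eq:scheme:a} is equivalent to $\Lambda q^n=p^n-\theta\Lambda\Delta p^n$. Since $\nu_n(\sigma)=\nu_n(f)+\D^*\bar p^n$, it follows that
\begin{equation}\label{eq:err2}
 \D^*e^n=\Lambda\sigma^n-\nu_n(\sigma)+\theta\D^*\Lambda\Delta e^n-r_f^n
\end{equation}
with $r_f^n:=\Lambda f^n-\nu_n(f)-\theta\D^*\Delta(F\hat\mu)_n(p)$.

We claim that the residuals satisfy
\begin{equation}\label{eq:res}
 \tau\sum_{n\le N}\big(\|r_f^n\|_{\V^*}^2+\|r_c^n\|_c^2\big)\lesssim\bt^2R^2,\qquad\sum_{n\le N}\|\Delta r_g^n\|_{\Q^*}\lesssim\bt R .
\end{equation}
Indeed, the fundamental theorem of calculus gives $\tau\sum\|\Lambda f^n-\lambda_n(f)\|_{\V^*}^2\le\bt^2R^2$ and $\tau\sum\|\Lambda g^n-\lambda_n(g)\|_{\Q^*}\le\bt R$. All other terms are differences of local averages and are bounded by \eqref{eq:avg}. For the last term of $r_f^n$, we first use Assumption~\ref{ass:theta} in the form $\theta^2\|\D^*q\|_{\V^*}^2\le\|q\|_c^2+\bt\|q\|_b^2$.

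Now test \eqref{eq:err1} with $\tau e^n$, insert \eqref{eq:err2} into $d(\eps^n,e^n)$, and sum over $n\le K$. We have $\Lambda^2E^n=E^n+2\kappa\tau e^n+\kappa^2\tau\Delta e^n$ and $\tau e^n=\Delta E^n$. The identity $2(x^n,\Delta x^n)=\Delta\|x^n\|^2+\|\Delta x^n\|^2$ therefore yields
\[
 \tau\sum_{n\le K}\big(c(\Lambda e^n,e^n)+b(\Lambda^2E^n,e^n)\big)\ge\tau\E_p+\tfrac12\|E^K\|_b^2+\tfrac12\|\kappa\tau e^K\|_b^2 .
\]
Lemma~\ref{lem:nonlin} with $\eta=(1-\sqrt\chi)/2$ and Lemma~\ref{lem:cross} then lead to
\begin{multline*}
 \eta\tau(\E_u+\E_p)+\tfrac12\|E^K\|_b^2+\tfrac12\|\kappa\tau e^K\|_b^2\\
 \le C\eta^{-1}\bt^2R^2+\tau\sum_{n\le K}\big(\langle r_f^n,\eps^n\rangle+c(r_c^n,e^n)+\langle r_g^n,e^n\rangle\big).
\end{multline*}
The terms with $r_f^n$ and $r_c^n$ are absorbed by Young's inequality and \eqref{eq:res}. For the last one we have
\[
 \tau\sum_{n\le K}\langle r_g^n,e^n\rangle=\langle r_g^K,E^K\rangle-\sum_{n\le K}\langle\Delta r_g^n,E^{n-1}\rangle\lesssim\bt R\,\sup_{n\le N}\|E^n\|_b .
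\]
Taking the supremum over $K\le N$ shows $\sup_n\|E^n\|_b\lesssim\bt R$, and the assertion follows.
\end{proof}

\subsection{Convergence of the semi-explicit scheme}
Let $u_\tau$ and $p_\tau$ take the values $u^n$ and $p^n$ on $(t_{n-1},t_n]$.

\begin{theorem}[Convergence]\label{thm:conv}
Suppose that Assumptions~\ref{ass:W} and~\ref{ass:theta} hold. Then the solutions of \eqref{eq:sys} and \eqref{eq:scheme} satisfy
\begin{align*}
 \|u-u_\tau\|_{L^2(\V)}+\Big(\int_0^T\|p-p_\tau\|_c^2\dd t\Big)^{1/2}+\max_{0\le n\le N}\|m(t_n)-m^n\|_{\Q^*}&\lesssim\bt\,R,\\
 \max_{0\le n\le N}\|u(t_n)-u^n\|_a+\|p-p_\tau\|_{L^2(\Q)}&\lesssim\bt^{1/2}R .
\end{align*}
The hidden constants depend only on $\chi$.
\end{theorem}

\begin{proof}
Since $\tau(\frac12+2\kappa)\ge\bt/2$ and $\tau(1+\frac\kappa2)\ge\bt/2$, Proposition~\ref{prop:disc} gives
\[
 \tau\sum_{n\le N}\big(\|\eps^n\|_a^2+\|e^n\|_c^2+\bt\|e^n\|_b^2\big)+\bt\max_{n\le N}\|\eps^n\|_a^2\lesssim\bt^2R^2 .
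\]
By Jensen's inequality, Lemma~\ref{lem:avg} with $\pi=\lambda$, and \eqref{eq:reg},
\[
 \sum_n\int_{t_{n-1}}^{t_n}\big(\|u-\bar u^n\|_a^2+\|p-\bar p^n\|_c^2+\bt\|p-\bar p^n\|_b^2\big)\dd t\lesssim\bt^2R^2 .
\]
Moreover, $\|u(t_n)-\bar u^n\|_a\lesssim R\int|t-t_n|^{1/2}\dd\mu_n\lesssim\bt^{1/2}R$. This proves the estimates for $u$ and $p$.

For the fluid content, let $w(t)=\int_0^tp\dd s$. Then $\tau\sum_{j\le n}\Lambda\bar p^j=(F\mu)_n(w)$, and summation of \eqref{eq:scheme:d} shows
\[
 m^n-m(t_n)=\tau\sum_{j\le n}\big(g^j-\lambda_j(g)\big)-\B\big(E^n+\kappa\tau e^n\big)-\B\big((F\mu)_n(w)-w(t_n)\big).
\]
The first term is bounded by $\tau R$, and the second by Proposition~\ref{prop:disc}. The third is bounded by $C\bt R$, because $w$ has Lipschitz constant $CR$ and $F\mu$ is local.
\end{proof}

\begin{corollary}\label{cor:rate}
For any problem of the form \eqref{eq:sys}, choose $\theta=\tau/\bt$ with
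\[
 \bt=\max\Big\{\tau,\ \min\big\{\sqrt{2\omega}\,\tau,\ (4\varrho\tau^2)^{1/3}\big\}\Big\}.
\]
Then the estimates of Theorem~\ref{thm:conv} hold with absolute constants.
\end{corollary}

\begin{proof}
We have $\theta^2\omega\le\frac12$ or $4\theta^3\varrho\le\tau$. Hence, Assumption~\ref{ass:theta} holds with $\chi=\frac12$.
\end{proof}

Upper bounds for $\omega$ and $\varrho$ may be used in place of the exact values. For Example~\ref{ex:richards}, the corollary provides a linear scheme with a fixed operator that approximates $s(p)$ with order $2/3$ in $L^2(L^2)$.

\begin{remark}[Spatial discretization]
A conforming Galerkin discretization of \eqref{eq:sys} is again of the form \eqref{eq:sys}, and neither $\omega$ nor $\varrho$ increases. The same is true for $R$ if one starts from the Ritz projection of $p^0$. Thus, Theorem~\ref{thm:conv} bounds the temporal error uniformly in the mesh, without an inf-sup or CFL condition.
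\end{remark}

\begin{remark}[Implicit scheme]\label{rem:impl}
Take $\theta=1$ and replace \eqref{eq:scheme:a} by $q^n=p^n$. Then the term $\theta\Lambda\Delta p^n$ disappears from the proof, and with it both uses of Assumption~\ref{ass:theta}. The coupled implicit Euler scheme therefore satisfies Theorem~\ref{thm:conv} with $\bt=\tau$ for every $\omega$. The next section shows that no decoupled method can achieve this.
\end{remark}

\section{Optimality among Decoupled Methods}\label{sec:lower}

A \emph{decoupled method with $N$ solves} knows the spaces, the forms $a,b,c,d$, the right-hand sides, and the initial data. It has access to $W$ only through $N$ successive calls of an elliptic solver. In each call it chooses $\ell\in\V^*$ and $\varsigma\ge0$ and receives the solution of
\begin{equation}\label{eq:oracle}
 \partial W(u)+\varsigma\,\D^*\C^{-1}\D u\ni\ell ,
\end{equation}
where $\varsigma=0$ if $\C$ is not invertible. In the end it returns a function $\tilde u\in L^2(\V)$. The calls and the output may depend on the previous answers in any deterministic way. All other operations, including flow solves, are free of charge. The drained and fixed-stress splits as well as \eqref{eq:scheme} use $\varsigma=0$, and the undrained split uses $\varsigma>0$.

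Let $\tau=T/N$ and fix bounds $\omega_0\in[1,\infty]$ and $\varrho_0\in[\tau,\infty)$. Outside this range, Corollary~\ref{cor:rate} gives $\bt\le2\tau$. We set
\[
 k:=\big\lfloor\min\{\sqrt{\omega_0},(\varrho_0/\tau)^{1/3},N\}\big\rfloor,\qquad n:=\lceil N/k\rceil,\qquad T_0:=T/n\in[\tfrac12k\tau,k\tau].
\]
With an absolute constant $\eta\in(0,\frac12]$ that is chosen below, let
\[
 h:=\eta T_0,\qquad c_0:=k^{-2},\qquad b_0:=c_0/h .
\]
Then $1/c_0\le\omega_0$ and $1/b_0\le k^3\tau\le\varrho_0$. We construct a solution that consists of $n$ pulses, each of which takes about $k$ solves to resolve.

\subsection{A linear system with a pulsed load}
Let $\cZ=\ell^2(\mathbb N_0)\otimes\R^n$, let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and let $U$ be the right shift in the first factor. Let $X_0\subset\cZ$ consist of the sequences supported in $\{0,\dots,k-1\}$, and let $\zeta=k^{-1/2}(1,\dots,1,0,\dots)\in\ell^2(\mathbb N_0)$ have $k$ nonzero entries. With the hat function $\varphi_*(t)=\frac12\max\{0,\min\{t,h-t\}\}$, we define the load
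\[
 \varphi(t):=\sum_{j=1}^n\varphi_*\big(t-(j-1)T_0\big)\,\zeta\otimes e_j\ \in X_0 .
\]
Let $y,z\colon[0,T]\to\cZ$ solve the linear system
\begin{equation}\label{eq:lin}
 z=\varphi+\tfrac12(I-U^*)y,\qquad\ddt\big(\tfrac12(I-U)z+c_0y\big)+b_0y=0,\qquad y(0)=0 .
\end{equation}
We call subspaces $X_0\subseteq X_1\subseteq\dots\subseteq X_N$ of $\cZ$ a \emph{chain} if $\dim X_{i+1}\le\dim X_i+1$ and $U^*X_{i+1}\subseteq X_i$ for all $i$.

\begin{proposition}\label{prop:lin}
The constant $\eta$ can be chosen such that $\|\dot z(t)\|\le1$ for almost all $t$ and such that every chain satisfies
\[
 \|\dist(z,X_N)\|_{L^2(0,T)}\gtrsim\sqrt T\,k\tau .
\]
\end{proposition}

We begin with the determinant estimate.

\begin{lemma}\label{lem:det}
Let $r\in(0,1)$ and $\rho=(r^i)_{i\ge0}$. Then every chain satisfies
\[
 \sum_{j=1}^n\dist(\rho\otimes e_j,X_N)^2\ge n\,\frac{r^{2k+2N/n}}{1-r^2}.
\]
\end{lemma}

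\begin{proof}
Let $G_i$ be the matrix of the quadratic form $e\mapsto\dist(\rho\otimes e,X_i)^2$ on $\R^n$. Then $G_0=r^{2k}(1-r^2)^{-1}I$. From $U^*\rho=r\rho$, $U^*X_{i+1}\subseteq X_i$, and $\|U^*\|=1$ we get
\[
 r\dist(\rho\otimes e,X_i)=\dist(U^*(\rho\otimes e),X_i)\le\dist(\rho\otimes e,X_{i+1}).
\]
Thus, $G_{i+1}\ge r^2G_i$. On the other hand, $G_i-G_{i+1}$ has rank at most one. The matrix $G_i^{-1/2}G_{i+1}G_i^{-1/2}$ therefore has $n-1$ eigenvalues equal to one, and the remaining one is at least $r^2$. It follows that $\det G_N\ge r^{2N}\det G_0$, and we conclude with $\operatorname{tr}G_N\ge n(\det G_N)^{1/n}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Let $M=\frac14(I-U^*)(I-U)=\frac14(2I-U-U^*)\ge0$. By the Laplace transform, $z(t)=\sum_jz_*(t-(j-1)T_0)\otimes e_j$, where $z_*$ vanishes for $t<0$ and
\[
 \hat z_*(s)=\hat\varphi_*(s)\,\big(I+(c_0+b_0/s)^{-1}M\big)^{-1}\zeta .
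\]
At a spectral value $\xi$ of $M$, the inverse equals $1-\vartheta+\vartheta\alpha/(s+\alpha)$ with $\vartheta=\xi/(c_0+\xi)\in[0,1]$ and $\alpha=b_0/(c_0+\xi)$. This is a convex combination of the identity and the convolution with $\alpha\mathrm e^{-\alpha t}$. Since $\alpha\mathrm e^{-\alpha t}\le1/t$, the spectral theorem gives $\|\dot z_*\|\le\frac12$ and, for $t>h$,
\[
 \|z_*(t)\|\le\frac{h^2}{8(t-h)},\qquad\|\dot z_*(t)\|\le\frac h{2(t-h)} .
\]
Hence, $\|\dot z_*(t)\|\le\eta/i$ for $t\ge iT_0$ and $i\ge1$. As the $e_j$ are orthonormal, we get $\|\dot z\|^2\le\frac14+\eta^2\sum_ii^{-2}\le1$. We also obtain
\begin{equation}\label{eq:tail}
 \int_{T_0}^\infty\|z_*\|^2\dd t\le\eta h^3 .
\end{equation}

Next, we evaluate the transform at $s=1/h$. There, $\hat\varphi_*(1/h)\ge h^2/(8\mathrm e)$ and $(c_0+b_0h)^{-1}=k^2/2$. Define $r\in(0,1)$ by $r+1/r=2+8/k^2$. Then $\sinh(\frac12|\log r|)=\sqrt2/k$, so that $\mathrm e^{-3}\le r^k\le\mathrm e^{-2}$ and $1-r^2\le6/k$. One checks directly that $(I+\frac{k^2}2M)^{-1}$ has the entries $\frac{1-r}{1+r}(r^{|i-j|}-r^{i+j+2})$. For $i\ge k$, the $i$-th entry of $\hat z_*(1/h)$ thus equals $Ar^i$ with
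\[
 A=\hat\varphi_*(1/h)\,\frac{r^{1-k}(1-r^k)(1-r^{k+1})}{\sqrt k\,(1+r)}\gtrsim\frac{h^2}{\sqrt k}.
\]
Since $X_0\subseteq X_N$ and $N/n\le k$, Lemma~\ref{lem:det} yields $\sum_j\dist(\hat z_*(1/h)\otimes e_j,X_N)^2\gtrsim nh^4$. The Cauchy--Schwarz inequality in the Laplace integral then gives
\[
 \sum_{j=1}^n\int_0^\infty\dist(z_*(t)\otimes e_j,X_N)^2\dd t\ge c_1nh^3
\]
with an absolute constant $c_1>0$ that does not depend on $\eta$.

Finally, we cut off each pulse after time $T_0$. By \eqref{eq:tail} and the orthogonality of the $e_j$, this changes $z$ by at most $(\eta nh^3)^{1/2}$ in $L^2(0,T)$. The truncated pulses have disjoint supports. Therefore, with $\eta=\min\{\frac12,\frac{c_1}5\}$,
\[
 \|\dist(z,X_N)\|_{L^2(0,T)}\ge\big(\sqrt{c_1-\eta}-\sqrt\eta\big)(nh^3)^{1/2}\gtrsim\sqrt T\,T_0 .\qedhere
\]
\end{proof}

\subsection{A related nonlinear energy}
We now generate the pulses from a linear load. For this, we use a supremum of affine functions as in \cite{Roc66}. With $\psi_s:=\int_0^s\big(\xi-(\varphi(\xi),\dot z(\xi))\big)\dd\xi$, define on $\R\times\cZ$
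\[
 \psi(x,w):=\max_{0\le s\le T}\big\{\psi_s+s(x-s)-(\varphi(s),w-z(s))\big\}.
\]
This function is convex and Lipschitz continuous. It depends on $w$ only through the orthogonal projection of $w$ onto $X_0$. Since $\|\dot\varphi\|\le\frac12$ and $\|\dot z\|\le1$, we have for all $s,t\in[0,T]$
\[
 \psi_t-\psi_s-s(t-s)+(\varphi(s),z(t)-z(s))=\int_s^t\big(\xi-s-(\varphi(\xi)-\varphi(s),\dot z(\xi))\big)\dd\xi\ge0 .
\]
At the point $(t,z(t))$, the maximum is thus attained for $s=t$, which implies
\begin{equation}\label{eq:sub}
 (t,-\varphi(t))\in\partial\psi(t,z(t)).
\end{equation}

Let $\V=\Q=\R\times\cZ\times\cZ$. We take the standard inner product for $a$ and $d$ and use it to identify the spaces with their duals. Further, let
\begin{equation}\label{eq:inst}
 \C=c_0I,\quad\B=\operatorname{diag}(b_\infty,b_0,b_\infty),\quad f(t)=(2t,0,0),\quad g=0,\quad p^0=0,
\end{equation}
with some $b_\infty\ge b_0$. Then $\omega\le\omega_0$, $\varrho\le\varrho_0$, and $R=2\sqrt T$.

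For a linear isometry $O\colon\cZ\to\cZ$, not necessarily onto, the map
\[
 J_Ow:=\big(\tfrac12O(I-U)w,\ \tfrac12O(I+U)w\big)
\]
is an isometry from $\cZ$ into $\cZ\times\cZ$. We define
\[
 W_O(x,J_Ow):=\tfrac12x^2+\tfrac12\|w\|^2+\psi(x,w)
\]
and set $W_O=\infty$ outside the closed subspace $\R\times J_O\cZ$. This energy satisfies Assumption~\ref{ass:W}, and \eqref{eq:sub} at $t=0$ shows $u^0=0$.

\begin{proposition}\label{prop:emb}
The solution of \eqref{eq:sys} with $W=W_O$ and the data \eqref{eq:inst} satisfies
\[
 \|u-u_O\|_{L^2(\V)}\lesssim Tb_\infty^{-1/2},\qquad\text{where}\quad u_O(t):=(t,J_Oz(t)).
\]
\end{proposition}

\begin{proof}
A vector $\ell=(\ell_0,\ell_1,\ell_2)$ belongs to $\partial W_O(x,J_Ow)$ if and only if
\[
 (\ell_0-x,\ J_O^*(\ell_1,\ell_2)-w)\in\partial\psi(x,w).
\]
By \eqref{eq:lin} and \eqref{eq:sub}, the functions $u_O$ and $p_O=(0,Oy,0)$ thus solve the elliptic equation. They solve the flow equation with the right-hand side $(1,0,\frac12O(I+U)\dot z)$, whose $\Q^*$-norm is at most $(2/b_\infty)^{1/2}$. The claim follows from Proposition~\ref{prop:reg}(i).
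\end{proof}

\subsection{Lower bound for the error}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $\tau=T/N$, $\omega_0\in[1,\infty]$, and $\varrho_0\in[\tau,\infty)$. There are spaces and forms with $\omega\le\omega_0$ and $\varrho\le\varrho_0$, and data $f(t)=tf_1\neq0$, $g=0$, $u^0=0$, $p^0=0$, with the following property. For every decoupled method with $N$ solves there is an energy $W$ satisfying Assumption~\ref{ass:W} such that
\[
 \|u-\tilde u\|_{L^2(\V)}\gtrsim R\,\min\big\{\sqrt{\omega_0}\,\tau,\ (\varrho_0\tau^2)^{1/3},\ T\big\}.
\]
\end{theorem}

\begin{proof}
We use \eqref{eq:inst} and $W=W_O$, and we construct $O$ while the method runs. After $i$ calls, we will have defined a chain $X_0\subseteq\dots\subseteq X_i$, the restriction of $O$ to $X_i$, and a finite-dimensional space $Y_i\perp OX_i$. We call an isometric extension of $O|_{X_i}$ to $\cZ$ \emph{admissible} if its range is orthogonal to $Y_i$. Such extensions exist, since $\cZ$ is infinite-dimensional. The first $i$ answers will be correct for every admissible extension. We start with $O=I$ on $X_0$ and $Y_0=\{0\}$, and we note that $U^*X_0\subseteq X_0$.

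Let $(\ell,\varsigma)$ be the next call. Define $Y_{i+1}$ by adding to $Y_i$ the components of $\ell_1$ and $\ell_2$ orthogonal to $OX_i+Y_i$. For all extensions with range orthogonal to $Y_{i+1}$, the vectors $O^*\ell_1$ and $O^*\ell_2$ are the same and belong to $X_i$. Since $U^*X_i\subseteq X_i$, this also holds for
\[
 w_0:=J_O^*(\ell_1,\ell_2)=\tfrac12(I-U^*)O^*\ell_1+\tfrac12(I+U^*)O^*\ell_2 .
\]
The solution of \eqref{eq:oracle} is $(x,J_Ow)$, where $(x,w)$ minimizes
\[
 \tfrac12(1+\varsigma/c_0)\big(x^2+\|w\|^2\big)+\psi(x,w)-\ell_0x-(w_0,w).
\]
The minimizer does not depend on the extension. It satisfies $w\in X_i$, because projecting $w$ onto $X_i\supseteq X_0$ changes neither $\psi(x,w)$ nor $(w_0,w)$. We set $X_{i+1}=X_i+\operatorname{span}\{Uw\}$, which continues the chain since $U^*Uw=w$. If $X_{i+1}\ne X_i$, we let $O$ map a unit vector of $X_{i+1}\cap X_i^\perp$ to a unit vector orthogonal to $OX_i+Y_{i+1}$. This fixes the answer $(x,J_Ow)$ and completes the step.

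After $N$ calls, the method returns $\tilde u$. Given $\epsilon>0$, choose a function $\tilde u'$ with finitely many values and $\|\tilde u-\tilde u'\|_{L^2(\V)}\le\epsilon$. We enlarge $Y_N$ as above, treating each of these values like a vector $\ell$, and fix an admissible extension $O$. The contraction $(x,u_1,u_2)\mapsto J_O^*(u_1,u_2)$ maps $u_O(t)$ to $z(t)$ and $\tilde u'(t)$ into $X_N$. By Propositions~\ref{prop:lin} and~\ref{prop:emb}, there are absolute constants $c_2,C>0$ with
\[
 \|u-\tilde u\|_{L^2(\V)}\ge c_2\sqrt T\,k\tau-CTb_\infty^{-1/2}-\epsilon .
\]
We may choose $b_\infty$ and $\epsilon$ in advance, independently of the method, such that the last two terms are at most half of the first. The claim follows from $R=2\sqrt T$ and the definition of $k$.
\end{proof}

The constant approximation $\tilde u=u^0$ has an error of at most $CTR$. Together with Corollary~\ref{cor:rate}, this shows that the bound of Theorem~\ref{thm:lower} is attained, up to an absolute factor, in the whole range of parameters stated there.

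\section{Conclusions}

For elliptic-parabolic problems with a strongly convex energy, we have determined the best possible worst-case accuracy of decoupled time integration. It is attained by a non-iterative scheme in which the one-step delay of the semi-explicit Euler method is spread over many steps. The weak coupling condition is thereby removed, along with linearity and smoothness. Strong coupling increases the error by a factor $\sqrt\omega$ until the order $2/3$ takes over, and this loss against the implicit scheme cannot be avoided.

The lower bound concerns deterministic methods on the abstract problem class, so particular models may allow better rates. Friction, state-dependent permeabilities, and the spatial discretization error are not treated here.

\begin{thebibliography}{BKNR19}

\bibitem[ACY26]{ACY26} G.~Akrivis, M.~Chen, and F.~Yu. Implicit and implicit--explicit high-order BDF methods for coupled elliptic--parabolic systems. arXiv:2601.01742, 2026.

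\bibitem[AD23]{AD23} R.~Altmann and M.~Deiml. A novel iterative time integration scheme for linear poroelasticity. arXiv:2304.12224, 2023.

\bibitem[AL83]{AL83} H.~W. Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.}, 183:311--341, 1983.

\bibitem[AM21]{AM21} R.~Altmann and R.~Maier. A decoupling and linearizing discretization for weakly coupled poroelasticity with nonlinear permeability. arXiv:2104.10092, 2021.

\bibitem[AMU21]{AMU21} R.~Altmann, R.~Maier, and B.~Unger. Semi-explicit discretization schemes for weakly coupled elliptic-parabolic problems. \emph{Math. Comp.}, 90:1089--1118, 2021. arXiv:1909.03497.

\bibitem[AMU24]{AMU24} R.~Altmann, R.~Maier, and B.~Unger. Semi-explicit integration of second order for weakly coupled poroelasticity. \emph{BIT Numer. Math.}, 64:20, 2024.

\bibitem[AMuU24]{AMjU24} R.~Altmann, A.~Mujahid, and B.~Unger. Decoupling multistep schemes for elliptic-parabolic problems. arXiv:2407.18594, 2024.

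\bibitem[AMuU26]{AMjU26} R.~Altmann, A.~Mujahid, and B.~Unger. Decoupling Runge--Kutta schemes for elliptic-parabolic problems. arXiv:2605.22485, 2026.

\bibitem[BBR79]{BBR79} A.~E. Berger, H.~Br\'ezis, and J.~C.~W. Rogers. A numerical method for solving the problem $u_t-\Delta f(u)=0$. \emph{RAIRO Anal. Num\'er.}, 13:297--312, 1979.

\bibitem[BKNR19]{BKNR19} J.~W. Both, K.~Kumar, J.~M. Nordbotten, and F.~A. Radu. The gradient flow structures of thermo-poro-visco-elastic processes in porous media. arXiv:1907.03134, 2019.

\bibitem[CP11]{CP11} A.~Chambolle and T.~Pock. A first-order primal-dual algorithm for convex problems with applications to imaging. \emph{J. Math. Imaging Vision}, 40:120--145, 2011.

\bibitem[CR18]{CR18} N.~Chaabane and B.~Rivi\`ere. A splitting-based finite element method for the Biot poroelasticity system. \emph{Comput. Math. Appl.}, 75:2328--2337, 2018.

\bibitem[HGR25]{HGR25} X.~Hu, F.~J. Gaspar, and C.~Rodrigo. Convergence analysis for non-iterative sequential schemes for Biot's model. arXiv:2512.19579, 2025.

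\bibitem[KTJ11]{KTJ11} J.~Kim, H.~A. Tchelepi, and R.~Juanes. Stability and convergence of sequential methods for coupled flow and geomechanics: fixed-stress and fixed-strain splits. \emph{Comput. Methods Appl. Mech. Engrg.}, 200:1591--1606, 2011.

\bibitem[LZ18]{LZ18} G.~Lan and Y.~Zhou. An optimal randomized incremental gradient method. \emph{Math. Program.}, 171:167--215, 2018.

\bibitem[MBD20]{MBD20} L.~Madden, S.~Becker, and E.~Dall'Anese. Bounds for the tracking error of first-order online optimization methods. arXiv:2003.02400, 2020.

\bibitem[MNV87]{MNV87} E.~Magenes, R.~H. Nochetto, and C.~Verdi. Energy error estimates for a linear scheme to approximate nonlinear parabolic problems. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.}, 21:655--678, 1987.

\bibitem[MW13]{MW13} A.~Mikeli\'c and M.~F. Wheeler. Convergence of iterative coupling for coupled flow and geomechanics. \emph{Comput. Geosci.}, 17:455--461, 2013.

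\bibitem[Nes83]{Nes83} Yu.~Nesterov. A method of solving a convex programming problem with convergence rate $O(1/k^2)$. \emph{Soviet Math. Dokl.}, 27:372--376, 1983.

\bibitem[NKB$^+$26]{NKB26} M.~Nevland, K.~Kumar, I.~Berre, J.~W. Both, and E.~Keilegavlen. Numerical analysis of the Biot equations coupled to frictional contact mechanics. arXiv:2607.02030, 2026.

\bibitem[NSV00]{NSV00} R.~H. Nochetto, G.~Savar\'e, and C.~Verdi. A posteriori error estimates for variable time-step discretizations of nonlinear evolution equations. \emph{Comm. Pure Appl. Math.}, 53:525--589, 2000.

\bibitem[NY83]{NY83} A.~S. Nemirovsky and D.~B. Yudin. \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley, 1983.

\bibitem[Roc66]{Roc66} R.~T. Rockafellar. Characterization of the subdifferentials of convex functions. \emph{Pacific J. Math.}, 17:497--510, 1966.

\bibitem[Rul96]{Rul96} J.~Rulla. Error analysis for implicit approximations to solutions to Cauchy problems. \emph{SIAM J. Numer. Anal.}, 33:68--87, 1996.

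\bibitem[Sav96]{Sav96} G.~Savar\'e. Weak solutions and maximal regularity for abstract evolution inequalities. \emph{Adv. Math. Sci. Appl.}, 6:377--418, 1996.

\bibitem[ZZCS26]{ZZCS26} J.~Zhao, Q.~Zhang, Q.~Cheng, and S.~Sun. Penalty-based second-order predictor-corrector splitting methods for Biot's consolidation model. arXiv:2612.01047, 2026.

\end{thebibliography}

\appendix

\section{Well-posedness and regularity of the two-field model}\label{app}

The arguments below are of a classical type. For half-derivative estimates in evolution inequalities, see \cite{Sav96}. We give the details because $c$ may vanish and $f$ depends on time.

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
\emph{Stability.} Testing the difference of the flow equations with $\B^{-1}\delta m$ gives
\begin{equation}\label{eq:stab}
 \tfrac12\ddt\|\delta m\|_{\Q^*}^2+\langle\delta m,\delta p\rangle=(\delta g,\delta m)_{\Q^*}.
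\end{equation}
Since $\|\delta u\|_a^2\le\langle\delta\sigma,\delta u\rangle$, we have
\[
 \langle\delta m,\delta p\rangle=\langle\delta\sigma-\delta f,\delta u\rangle+\|\delta p\|_c^2\ge\tfrac12\langle\delta\sigma,\delta u\rangle+\|\delta p\|_c^2-\tfrac12\|\delta f\|_{\V^*}^2 .
\]
Integration and Young's inequality prove (i) on any time interval. Uniqueness follows, because $\delta m=0$ and $\delta g=0$ imply $\B\delta p=0$. Comparing a solution with its shift and using \eqref{eq:data}, we obtain the first estimate in \eqref{eq:reg} and $\|\dot m\|_{L^\infty(\R;\Q^*)}\lesssim R$. Hence, $p=\B^{-1}(g-\dot m)$ satisfies $\|p\|_{L^\infty(\R;\Q)}\lesssim R$.

\emph{Existence.} Replace $c$ by $c+\epsilon b$ with $\epsilon>0$. Then $p\mapsto\D S(f(t)+\D^*p)+(\C+\epsilon\B)p$ is Lipschitz continuous and strongly monotone. Its inverse is Lipschitz continuous, uniformly in $t$, and continuous in $t$. The flow equation is thus an ordinary differential equation for $m$, which yields a global solution $(u_\epsilon,p_\epsilon)$. By the first step, $\|p_\epsilon\|_{L^\infty(\R;\Q)}\lesssim R$.

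For the difference of two such solutions we have
\[
 \langle\delta m,\delta p\rangle\ge\|\delta u\|_a^2-C(\epsilon+\epsilon')R^2 .
\]
By \eqref{eq:stab}, $u_\epsilon$ converges in $L^2(0,t;\V)$ to some $u$ for every $t>0$. Along a subsequence, $p_\epsilon$ converges weakly to some $p$, and the integrated flow equation passes to the limit. With $\sigma=f+\D^*p$, we find
\[
 \int_0^t\|u_\epsilon-S\sigma\|_a^2\dd s\le\int_0^t\langle\sigma_\epsilon-\sigma,u_\epsilon-S\sigma\rangle\dd s\to0 ,
\]
and therefore $u=S\sigma$.

\emph{The second estimate in \eqref{eq:reg}.} Let
\[
 \Gamma(t,s):=\beta_{\sigma(s)}(u(t))+\tfrac12\|p(t)-p(s)\|_c^2\ge0 .
\]
The first estimate in \eqref{eq:reg} gives $\int_\R\Gamma(t+h,t)\dd t\lesssim h^2R^2$ for all $h\in\R$. Expanding the definitions, we see that
\begin{multline*}
 \langle\delta_hm(t),\delta_hp(s)\rangle=\Gamma(t+h,s)+\Gamma(t,s+h)-\Gamma(t,s)-\Gamma(t+h,s+h)\\
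 -\langle\delta_hf(s),\delta_hu(t)\rangle .
\end{multline*}
For $h>0$ and $|r|\le h$, this implies
\begin{equation}\label{eq:four}
 \int_\R|\langle\delta_hm(t),\delta_hp(t+r)\rangle|\dd t\lesssim h^2R^2 .
\end{equation}
Let $p_h(t)$ and $g_h(t)$ denote the means of $p$ and $g$ over $(t,t+h)$. The flow equation gives $\delta_hm=h(g_h-\B p_h)$, and hence
\[
 h\|\delta_hp_h\|_b^2=h\langle\delta_hg_h,\delta_hp_h\rangle-\langle\delta_hm(\cdot+h)-\delta_hm,\delta_hp_h\rangle .
\]
We integrate over $\R$. The first term on the right is bounded by $Ch^2R^2$, due to \eqref{eq:data} and the boundedness of $p$. The second obeys the same bound by \eqref{eq:four}. Thus, $\|\delta_hp_h\|_{L^2(\R;\Q)}\lesssim h^{1/2}R$.

Finally, $p_{2h}-p_h=\frac12\delta_hp_h$, and $p_h\to p$ almost everywhere as $h\to0$. Summing over $h/2,h/4,\dots$ gives $\|p-p_h\|_{L^2(\R;\Q)}\lesssim h^{1/2}R$. The triangle inequality now yields $\|\delta_hp\|_{L^2(\R;\Q)}\lesssim h^{1/2}R$.
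\end{proof}

\end{document}
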